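\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,hyperref}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ME}{\mathcal{ME}}
\newcommand{\dv}{\operatorname{div}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Scattering in gHartree with $p<2$]{Scattering below the ground state in the generalized Hartree equation with $p<2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the focusing equation $iu_t+\Delta u+(|x|^{-(N-\gamma)}*|u|^p)|u|^{p-2}u=0$ in the inter-critical regime. Scattering below the ground state is known for $p\ge2$. We treat $p<2$, where the nonlinearity is only H\"older continuous and no $H^1$ well-posedness theory is available. For every inter-critical $p<2$ and all $H^1$ data below the threshold, radial or not, we construct a global weak solution which obeys an explicit spacetime bound and scatters in $H^\nu$ for all $\nu<1$. For $p>3/2$ (for $p>4/3$ in the radial class) we prove that every $H^1$ weak solution conserves energy, and that every one below the threshold scatters in $H^1$. This completes the inter-critical range of $H^1$ scattering in dimensions $3$ and $4$, and in dimensions $3$ to $6$ for radial solutions.
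\end{abstract}

\maketitle

\section{Introduction}

Consider the Cauchy problem for the focusing generalized Hartree (gHartree) equation
\begin{equation}\label{gH}
\begin{cases}
iu_t+\Delta u+F(u)=0,\qquad t\in\R,\ x\in\R^N,\\
u(0)=u_0\in H^1(\R^N),
\end{cases}
\end{equation}
where $N\ge3$, $0<\gamma<N$, $p>1$ and
$$
F(u)=(I*|u|^p)\,g(u),\qquad I(x)=|x|^{-(N-\gamma)},\qquad g(z)=|z|^{p-2}z .
$$
The mass and the energy, both formally conserved, are
$$
M[u]=\int|u|^2,\qquad E[u]=\frac12\int|\nabla u|^2-\frac1{2p}P(u),\qquad P(u)=\int(I*|u|^p)|u|^p .
$$
The scaling $u\mapsto\lambda^{\frac{\gamma+2}{2(p-1)}}u(\lambda^2t,\lambda x)$ preserves the equation and the $\dot H^s$ norm, where $s=\frac N2-\frac{\gamma+2}{2(p-1)}$. We always work in the inter-critical regime $0<s<1$, that is,
\begin{equation}\label{range}
1+\frac{\gamma+2}{N}<p<1+\frac{\gamma+2}{N-2}.
\end{equation}

A \emph{weak solution} on an interval $J$ is a function $u\in L^\infty_{\rm loc}(J;H^1)$ that solves \eqref{gH} in distributions. It is \emph{global} if $J=\R$. A global solution \emph{scatters in $H^\nu$} if there are $u_\pm\in H^\nu$ with $\|u(t)-e^{it\Delta}u_\pm\|_{H^\nu}\to0$ as $t\to\pm\infty$.

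For all $p$ in \eqref{range}, Moroz and Van Schaftingen \cite{MS} proved that the Choquard equation $-Q+\Delta Q+F(Q)=0$ has a ground state, that is, a nonzero solution minimizing $\|f\|_{H^1}^2/P(f)^{1/p}$. We fix one; its uniqueness plays no role. Put
$$
\ME[f]=\frac{M[f]^{\frac{1-s}s}E[f]}{M[Q]^{\frac{1-s}s}E[Q]},\qquad
\Theta[f]=\left(\frac{\|f\|_{L^2}^{1-s}\|\nabla f\|_{L^2}^s}{\|Q\|_{L^2}^{1-s}\|\nabla Q\|_{L^2}^s}\right)^{2(p-1)}.
$$
We say that $u_0$ is \emph{below the threshold} if
\begin{equation}\label{thr}
\ME[u_0]<1\qquad\text{and}\qquad\Theta[u_0]<1 .
\end{equation}
The non-scattering solution $e^{it}Q$ gives equality in both conditions.

For the power-type NLS, scattering under the analogue of \eqref{thr} goes back to Holmer and Roudenko \cite{HR}. It is now known for nonradial data and all inter-critical powers \cite{DHR,FXC,AN,G}. For gHartree the known result is the following.

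\begin{theorem}[\cite{A,AR}]\label{known}
Assume \eqref{range} and $p\ge2$. If $u_0\in H^1$ satisfies \eqref{thr}, then the solution of \eqref{gH} is global and scatters in $H^1$.
\end{theorem}

Arora \cite{A} proved this for radial data by the method of Dodson and Murphy \cite{DM17}. Arora and Roudenko \cite{AR} proved it for general data by concentration compactness. Later work has treated the threshold itself \cite{Z}, inhomogeneous nonlinearities \cite{X} and external potentials \cite{GLY}.

The hypothesis $p\ge2$ removes a part of \eqref{range} whenever $N>\gamma+2$, and all of it when $N\ge\gamma+4$. For example, when $\gamma=2$ and $N\ge6$, Theorem \ref{known} is empty. The difficulty is that $g$ is not Lipschitz at $0$ if $p<2$. Both the contraction argument and the Strichartz estimate for $\nabla F(u)$ then fail, and well-posedness for $p<2$ is raised as a question in \cite{AR}. The only results that we know for inter-critical $p<2$ are due to Arora, Ria\~no and Roudenko \cite{ARR}. For $p>4/3$ and $\gamma<\frac{N(3p-4)}{2p}$ they solve \eqref{gH} locally for smooth weighted data with $\inf\langle x\rangle^m|u_0|>0$, and they prove forward scattering when such data are multiplied by a rapidly oscillating quadratic phase.

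Our goal is to remove the hypothesis $p\geq 2$ for general $H^1$ data. We prove two theorems.

\begin{theorem}[Scattering for all $p<2$]\label{main1}
Assume \eqref{range} and $p<2$, and let $u_0\in H^1$ satisfy \eqref{thr}. Then \eqref{gH} has a global weak solution $u$ with $M[u(t)]=M[u_0]$, $E[u(t)]\le E[u_0]$ and $\Theta[u(t)]<1$ for all $t$, such that
\begin{equation}\label{bound}
\|u\|_{L_t^{\frac{2p}{1-s}}L_x^{\frac{2Np}{N+\gamma}}(\R\times\R^N)}\le\exp\left(\frac{C(N,\gamma,p)}{\sqrt{1-\ME[u_0]}}\right).
\end{equation}
It scatters in $H^\nu$ for every $\nu<1$, with $u_\pm\in H^1$. If $u_0$ is radial, then $u$ can be taken radial.
\end{theorem}

\begin{theorem}[Scattering in $H^1$ of every weak solution]\label{main2}
Assume \eqref{range}, $p<2$, and one of the following:
\begin{itemize}
\item[(a)] $p>3/2$;
\item[(b)] $p>4/3$, and all data and solutions below are radial.
\end{itemize}
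Then:
\begin{itemize}
\item[(i)] Every weak solution, of any size, is continuous in $H^1$ and conserves energy.
\item[(ii)] If $u_0$ satisfies \eqref{thr}, every weak solution with $u(0)=u_0$ extends to a global one. Every such global solution obeys \eqref{bound} and scatters in $H^1$. Moreover, $u(t)-e^{it\Delta}u_0$ is bounded on $\R$ in $H^{1+\alpha_0}$ for some $\alpha_0=\alpha_0(N,\gamma,p)>0$.
\end{itemize}
\end{theorem}

Combining the three theorems with the lower bound in \eqref{range} gives:

\begin{corollary}
If $N\le2\gamma+4$, in particular if $N=3,4$, then for every inter-critical $p$ all $H^1$ data below the threshold have a global solution that scatters in $H^1$. For radial data the same holds if $N\le3\gamma+6$, in particular if $3\le N\le6$.
\end{corollary}

\begin{remark}
We do not prove uniqueness for $p<2$; this is why Theorem \ref{main2} is stated for every weak solution. Outside cases (a) and (b) we obtain only Theorem \ref{main1}. There, equality of the energy and convergence in the $H^1$ norm remain open.
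\end{remark}

Theorem \ref{main1} follows the nonradial scheme of Dodson and Murphy \cite{DM18}: an interaction Morawetz estimate with a weight averaged over many radii, and a scattering criterion descended from Tao \cite{T}. We arrange it so that $F(u)$ is never differentiated and two solutions are never compared. The sharp Gagliardo--Nirenberg inequality is applied to $|u|$. This reduction comes from the structure found by Planchon and Vega \cite{PV}, and was used by Su and Zhao \cite{SZ} for the energy-critical NLS.

Theorem \ref{main2} is the main new part. Its proof has three steps.
\begin{itemize}
\item A high-frequency wave gains derivatives in the space $L^p((I*|u|^p)\,dx\,dt)$ (Lemma \ref{bil}). This is a relative of the bilinear estimates in \cite{B,CCL,Ca}, with an elementary proof.
\item The monotonicity of $g$, used as in the difference quotient method for the $p$-Laplacian \cite{S}, turns this gain into a bound for the Duhamel term above $H^1$ (Proposition \ref{nonlin}), although $g$ is only $(p-1)$-H\"older.
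\item An induction over time intervals whose length depends on the frequency, a device familiar from \cite{BGT}, shows that this bound applies to every weak solution (Proposition \ref{reg}). Energy conservation follows by a commutator argument in the spirit of \cite{CET}.
\end{itemize}

Section \ref{pre} contains basic estimates and the scattering criterion, and Section \ref{var} the coercivity estimates. Theorems \ref{main1} and \ref{main2} are proved in Sections \ref{S1} and \ref{S2}.

\section{Preliminaries}\label{pre}

From now on \eqref{range} holds and $p<2$. Constants may depend on $N,\gamma,p$. We write $\|\cdot\|_m$ for the norm of $L^m(\R^N)$, $\langle f_1,f_2\rangle=\int f_1\bar f_2$, and $L^qL^r(J)$ for $L^q(J;L^r(\R^N))$. Set
$$
\beta=s(p-1)=\frac{N(p-1)-\gamma-2}2\in(0,p-1),
$$
$$
r=\frac{2Np}{N+\gamma},\qquad q=\frac{2p}{1+\beta},\qquad b=\frac{2p}{1-\beta},\qquad a=\frac{2p}{1-s}.
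$$
Then $2<q<b<a<\infty$, $2<r<\frac{2N}{N-2}$, and
$$
\frac2q=\frac N2-\frac Nr,\qquad\frac1q+\frac1b=\frac1p,\qquad\frac{2p-2}a+\frac2q=1 .
$$
We use the Strichartz estimates \cite{C}. Combined with Sobolev embedding they give
\begin{equation}\label{str}
\|e^{it\Delta}f\|_{L^{q_0}L^{r_0}}\lesssim\|f\|_{\dot H^{\nu}},\qquad 2<q_0,r_0<\infty,\quad\nu=\frac N2-\frac N{r_0}-\frac2{q_0}\ge0 .
\end{equation}
For the pairs $(q,r)$, $(b,r)$ and $(a,r)$ the index $\nu$ is $0$, $2\beta/p$ and $s$, respectively.

The Hardy--Littlewood--Sobolev (HLS) inequality states that $\|I*f\|_k\lesssim\|f\|_{k_1}$ if $1<k_1<k<\infty$ and $\frac1{k_1}=\frac1k+\frac\gamma N$. It yields
\begin{equation}\label{Fr}
\|F(u)\|_{r'}\lesssim\|u\|_r^{2p-1},\qquad
\|F(u)\|_{L^{q'}L^{r'}}\lesssim\|u\|_{L^aL^r}^{2p-2}\|u\|_{L^qL^r}.
\end{equation}
The dispersive estimate $\|e^{it\Delta}\|_{L^{r'}\to L^r}\lesssim|t|^{-2/q}$ and fractional integration in time then give
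\begin{equation}\label{kato}
\Big\|\int_J\|e^{i(t-\tau)\Delta}F(u(\tau))\|_r\,d\tau\Big\|_{L^a_t(\R)}\lesssim\|u\|_{L^aL^r(J)}^{2p-1}.
\end{equation}

By \eqref{Fr}, a weak solution lies in $W^{1,\infty}_{\rm loc}(J;H^{-1})$. Hence it is continuous in $L^2\cap L^r$ and weakly continuous in $H^1$, and it satisfies Duhamel's formula. Pairing the equation with $\phi u$, for real $\phi\in W^{1,\infty}$, gives
\begin{equation}\label{cont}
\frac d{dt}\int\phi|u|^2=\int\nabla\phi\cdot j,\qquad j=2\Im(\bar u\nabla u).
\end{equation}
In particular, the mass is conserved.

For $z,w\in\mathbb C$, both $|g(z)-g(w)||z-w|$ and $\Re[(g(z)-g(w))\overline{(z-w)}]$ are comparable to $(|z|+|w|)^{p-2}|z-w|^2$. Therefore
\begin{gather}
|g(z)-g(w)|^{p'}\lesssim\Re\big[(g(z)-g(w))\overline{(z-w)}\big]\lesssim|z-w|^p,\label{g1}\\
\big||z|^p-|w|^p\big|\lesssim(|z|+|w|)\,|g(z)-g(w)| .\label{g2}
\end{gather}

The scattering criterion is expressed through
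$$
Z[f]=\iint_{|x-y|\le1}|f(x)|^2|f(y)|^2\,dx\,dy .
$$

\begin{lemma}[Scattering criterion]\label{crit}
Given $A>0$, there are $\eps_0,T_0,C>0$ with the following property. Let $u$ be a global weak solution with $\|u\|_{L^\infty H^1}\le A$. Suppose that, for some $T\ge T_0$,
$$
\frac1T\int_{t_0}^{t_0+T}Z[u(t)]\,dt\le\eps_0\qquad\text{for all }t_0\in\R .
$$
Then $\|u\|_{L^aL^r(\R)}^a\le CT$, and $u$ scatters in $H^\nu$ for all $\nu<1$, with $u_\pm\in H^1$.
\end{lemma}

\begin{proof}
Constants may depend on $A$, and it suffices to consider $t\ge0$. Tile $\R^N$ by cubes $\square$ of diameter $1$. The Sobolev inequality and interpolation on each cube give
\begin{equation}\label{Zr}
\|f\|_r^r\lesssim\|f\|_{H^1}^2\sup_\square\|f\|_{L^r(\square)}^{r-2}\lesssim Z[f]^{c}\qquad\text{if }\|f\|_{H^1}\le A,
\end{equation}
for some $c>0$.

We choose $\eta$ small, then $L$ large, then $\eps_0$ small, and set $T_0=2L$. Divide $[0,\infty)$ into $O(\eta^{-a})$ intervals $J$ with $\|e^{it\Delta}u_0\|_{L^aL^r(J)}\le\eta$. It is enough to prove $\|u\|^a_{L^aL^r(J)}\lesssim T$ for each of them, and this is clear if $|J|\le T$.

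Otherwise, the first $T$ units of time in $J$ contain an interval $[t_1-L,t_1]$ on which $\int Z[u]\,dt\le2L\eps_0$. By \eqref{Zr}, the $L^aL^r$ norm of $u$ on this interval is at most $\eta$ if $\eps_0$ is small. For $t\ge t_1$, the part of the Duhamel integral coming from $[0,t_1-L]$ is
$$
\Phi(t)=i\int_0^{t_1-L}e^{i(t-\tau)\Delta}F(u(\tau))\,d\tau=e^{i(t-t_1+L)\Delta}u(t_1-L)-e^{it\Delta}u_0 .
$$
By the second expression and \eqref{str}, $\Phi$ is bounded in $L^{q_0}L^{r_0}$ for all $(q_0,r_0)$ near $(a,r)$.

Define $r_1\in(2,\infty)$ by $\frac1{r_1'}=\frac{N-\gamma}{2N}+\frac{p-1}2$. Then $\|F(u)\|_{r_1'}\lesssim\|u\|_r^p\|u\|_2^{p-1}$ and $\frac N2-\frac N{r_1}=1+\beta$. So the first expression and the dispersive estimate give $\|\Phi(t)\|_{r_1}\lesssim L^{-\beta}$ for $t\ge t_1$. Interpolating the two bounds, we get $\|\Phi\|_{L^aL^r([t_1,\infty))}\le\eta$ for $L$ large.

We estimate the rest of the Duhamel integral by \eqref{kato}. For $t\in J$ with $t\ge t_1$,
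$$
\|u\|_{L^aL^r([t_1,t])}\le2\eta+C\eta^{2p-1}+C\|u\|^{2p-1}_{L^aL^r([t_1,t])} .
$$
By continuity in $t$, the left side stays below $4\eta$. This proves the spacetime bound.

Now split $\R$ into finitely many intervals with small $L^aL^r$ norm. The Strichartz estimates and \eqref{Fr} give $u\in L^qL^r(\R)$, and then $F(u)\in L^{q'}L^{r'}(\R)$. Hence $e^{-it\Delta}u(t)$ converges in $L^2$ as $t\to\pm\infty$. Since it is bounded in $H^1$, the lemma follows.
\end{proof}

\section{Variational analysis}\label{var}

Optimizing the quotient that defines $Q$ over dilations shows two things: $Q$ is an extremizer of the convolution-type Gagliardo--Nirenberg inequality, and $\|\nabla Q\|_2^2=\frac{1+\beta}pP(Q)$. The sharp inequality therefore reads
\begin{equation}\label{GN}
\frac{1+\beta}p\,P(f)\le\Theta[f]\,\|\nabla f\|_2^2,\qquad f\in H^1 .
\end{equation}
We first record the usual trapping argument \cite{HR,A}.

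\begin{lemma}\label{trap}
There is $c_0>0$ such that the following holds for $0<\delta\le1$. If $u\in C(J;H^1)$, $0\in J$, $\Theta[u(0)]<1$ and $\ME[u(t)]\le1-\delta^2/2$ on $J$, then $\Theta[u(t)]\le1-c_0\delta$ on $J$.
\end{lemma}

\begin{proof}
Put $y=\Theta[f]^{1/\beta}$. By \eqref{GN}, $\ME[f]\ge\varphi(y):=\beta^{-1}\big((1+\beta)y-y^{1+\beta}\big)$. Since $\varphi(1)=1$, the value $y=1$ is never reached along $u$. On $[0,1]$ we have $1-\varphi(y)\lesssim(1-y)^2$, so $1-y\gtrsim\delta$.
\end{proof}

Since $\varphi\ge0$ on $[0,1]$, condition \eqref{thr} implies $0\le\ME[u_0]<1$.

Fix a smooth radial $\chi$ with $0\le\chi\le1$, $\chi=1$ on $\{|x|\le1\}$ and $\chi=0$ on $\{|x|\ge2\}$. For $R\ge2$ let
$$
\chi_\ell(x)=\chi(x/\ell),\qquad\omega=\frac1{\log R}\int_R^{R^2}\chi_\ell^2\,\frac{d\ell}\ell,\qquad Y(x)=x\,\omega(x).
$$
Then $\omega=1$ for $|x|\le R$, and $|\nabla^k\omega|\lesssim_k|x|^{-k}/\log R$ for $k\ge1$. Hence
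\begin{equation}\label{Y}
|Y|\lesssim R^2,\qquad\partial_kY_l=\omega\,\delta_{kl}+O\Big(\frac1{\log R}\Big),\qquad|\Delta\dv Y|\lesssim R^{-2}.
\end{equation}
Young's inequality, with the kernel in $L^{1/(2-p)}$, controls distant interactions:
\begin{equation}\label{tail}
\iint_{|x-y|>R/4}I(x-y)|f(x)|^p|f(y)|^p\,dx\,dy\lesssim R^{-2-2\beta}\|f\|_2^{2p}.
\end{equation}

\begin{lemma}\label{coer}
If $M[f]=M[Q]$ and $\Theta[f]\le1-c_0\delta$, then
$$
\int\omega\,\big|\nabla|f|\big|^2-\frac{1+\beta}p\int\omega\,(I*|f|^p)|f|^p\ \ge\ c\,\delta\int_{|x|\le1}|f|^2-\frac C{\log R}.
$$
\end{lemma}

\begin{proof}
We have $\|f\|_{H^1}\le\|Q\|_{H^1}$, and we may replace $f$ by $|f|$. For $\ell\ge R$,
$$
\int\chi_\ell^2|\nabla f|^2=\|\nabla(\chi_\ell f)\|_2^2+\int\chi_\ell\Delta\chi_\ell\,f^2=\|\nabla(\chi_\ell f)\|_2^2+O(R^{-2}).
$$
In particular, $\Theta[\chi_\ell f]\le1-c_0\delta+O(R^{-2\beta})$. By \eqref{GN} and the Sobolev inequality,
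$$
\int\chi_\ell^2|\nabla f|^2-\frac{1+\beta}pP(\chi_\ell f)\ge c\,\delta\int_{|x|\le1}f^2-CR^{-2\beta}.
$$
We average this over $\ell$. If $|x-y|\le R/4$, the difference $\chi_\ell^2(x)-\chi_\ell^p(x)\chi_\ell^p(y)$ vanishes unless $\ell/2\le|x|\le2\ell$, so its average is $O(1/\log R)$. Together with \eqref{tail}, this shows that the average of $P(\chi_\ell f)$ equals $\int\omega(I*f^p)f^p+O(1/\log R)$.
\end{proof}

\section{Proof of Theorem \ref{main1}}\label{S1}

The case $u_0=0$ is trivial. Conditions \eqref{thr} and the norm in \eqref{bound} are scale invariant, so we may assume $M[u_0]=M[Q]$. Put $\delta=\sqrt{1-\ME[u_0]}$.

For $0\le\eps\le1$ define $I_\eps(x)=(\eps^2+|x|^2)^{\frac{\gamma-N}2}$ and
$$
g_\eps(z)=(\eps^2+|z|^2)^{\frac{p-2}2}z,\qquad G_\eps(z)=(\eps^2+|z|^2)^{\frac p2}-\eps^p,\qquad H_\eps(z)=\bar z\,g_\eps(z).
$$
Let $F_\eps(f)=(I_\eps*G_\eps(f))\,g_\eps(f)$. Define $E_\eps$ like $E$, with $\int(I_\eps*G_\eps(f))G_\eps(f)$ in place of $P(f)$. Since $p<2$,
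$$
0\le G_\eps,H_\eps\le|z|^p,\qquad|g_\eps|\le|z|^{p-1},\qquad I_\eps\le I,\qquad|x||\nabla I_\eps|\lesssim I .
$$
In particular, $E\le E_\eps$.

\begin{lemma}[Existence]\label{exist}
For small $\eps>0$, the equation $iu_t+\Delta u+F_\eps(u)=0$ has a solution $u_\eps\in C(\R;H^1)$ with data $u_0$, mass $M[Q]$ and $\Theta[u_\eps(t)]\le1-c_0\delta$. Along a sequence $\eps\to0$, the functions $u_\eps(t)$ converge for every $t$, weakly in $H^1$ and strongly in $L^2\cap L^r$, to a global weak solution $u$ of \eqref{gH}. It satisfies $E[u(t)]\le E[u_0]$ and $\Theta[u(t)]\le1-c_0\delta$, and it is radial if $u_0$ is.
\end{lemma}

\begin{proof}
For $\eps>0$, the map $F_\eps$ is Lipschitz on bounded subsets of $L^2$, it is the gradient of the potential part of $-E_\eps$, and $\Im\langle F_\eps(f),f\rangle=0$. For such nonlinearities there is a unique global solution, which lies in $C(\R;H^1)$ and conserves $M$ and $E_\eps$ \cite[Theorem 3.3.1]{C}. By uniqueness it is radial if $u_0$ is. We have $E[u_\eps(t)]\le E_\eps[u_0]$, and $E_\eps[u_0]\to E[u_0]$. So Lemma \ref{trap} applies for small $\eps$.

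Thus $u_\eps$ is bounded in $L^\infty H^1\cap W^{1,\infty}H^{-1}$. By the Arzel\`a--Ascoli and Rellich theorems, along a sequence $u_\eps(t)\to u(t)$ weakly in $H^1$ and strongly in $L^r_{\rm loc}$, for all $t$. Then $G_\eps(u_\eps)\rightharpoonup|u|^p$ in $L^{r/p}$. Since $I_\eps*\phi\to I*\phi$ in $L^{2N/(N-\gamma)}$ for test functions $\phi$, it follows that $I_\eps*G_\eps(u_\eps)\rightharpoonup I*|u|^p$ in that space. Also $g_\eps(u_\eps)\to g(u)$ in $L^{r/(p-1)}_{\rm loc}$. Hence $u$ is a weak solution.

By \eqref{cont}, $u$ conserves mass. So the convergence is strong in $L^2$, and therefore in $L^r$. The bounds on $E$ and $\Theta$ follow by lower semicontinuity.
\end{proof}

For $f\in L^r$, write $G=G_\eps(f)$ and $H=H_\eps(f)$, and set
\begin{align*}
\mathcal N_\eps(Y;f)={}&\int(I_\eps*G)\Big(2H-\frac4pG\Big)\dv Y\\
&-\frac2p\iint(Y(x)-Y(y))\cdot\nabla I_\eps(x-y)\,G(x)G(y)\,dx\,dy .
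\end{align*}
If $f_\eps\to f$ in $L^r$, then $G_\eps(f_\eps)$ and $H_\eps(f_\eps)$ tend to $|f|^p$ in $L^{r/p}$. By HLS and dominated convergence,
\begin{equation}\label{Nconv}
\mathcal N_\eps(Y;f_\eps)\to\mathcal N_0(Y;f),\quad\text{uniformly over all translates of }Y .
\end{equation}

\begin{lemma}[Morawetz identity]\label{mid}
Let $\eps\ge0$, and let $u\in C(J;H^1)$ solve $iu_t+\Delta u+F_\eps(u)=0$ with $F_\eps(u)\in L^1_{\rm loc}(J;L^2)$. Then, for $Y$ and all its translates,
$$
\frac d{dt}\int Y\cdot j=4\Re\int\partial_kY_l\,\partial_k\bar u\,\partial_lu-\int|u|^2\Delta\dv Y-\mathcal N_\eps(Y;u).
$$
\end{lemma}

\begin{proof}
Mollifying in $x$ and using the identity for the forced linear equation, we get this formula with $2\Re\int\overline{F_\eps(u)}\,(2Y\cdot\nabla u+u\dv Y)$ in place of $\mathcal N_\eps(Y;u)$. For $\eps>0$ the two expressions agree: use $\Re(\overline{g_\eps(u)}\nabla u)=\frac1p\nabla G_\eps(u)$, integrate by parts and symmetrize. For $\eps=0$, fix a time at which $F(u)\in L^2$. Then $F_{\eps'}(u)\to F(u)$ in $L^2$ as $\eps'\to0$, by dominated convergence, and we conclude by \eqref{Nconv}.
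\end{proof}

\begin{proposition}[Morawetz estimate]\label{mor}
Let $u$ be either the solution from Lemma \ref{exist}, or a solution in $C(\R;H^1)$ with $F(u)\in L^1_{\rm loc}(\R;L^2)$, mass $M[Q]$ and $\Theta[u(t)]\le1-c_0\delta$. Then, for $t_0\in\R$ and $T\ge8$,
$$
\frac1T\int_{t_0}^{t_0+T}Z[u(t)]\,dt\lesssim\frac1{\delta\log T}.
$$
\end{proposition}

\begin{proof}
Let $v=u_\eps$ in the first case, and $v=u$, $\eps=0$ in the second. Write $\rho=|v|^2$ and $j=2\Im(\bar v\nabla v)$. The action
$$
\mathcal M(t)=\iint\rho(y)\,Y(x-y)\cdot j(x)\,dx\,dy
$$
is $O(R^2)$. By \eqref{cont}, which also holds for $u_\eps$, Lemma \ref{mid} and \eqref{Y},
\begin{align*}
\mathcal M'(t)={}&\iint\omega(x-y)\big[4\rho(y)|\nabla v(x)|^2-j(x)\cdot j(y)\big]dx\,dy\\
&-\int\rho(y)\,\mathcal N_0(Y(\cdot-y);v)\,dy+O\Big(\frac1{\log R}+e_\eps(t)\Big).
\end{align*}
Here $e_\eps(t)=\sup_y|(\mathcal N_\eps-\mathcal N_0)(Y(\cdot-y);v(t))|$. It is bounded, and in the first case it tends to $0$ for each $t$ by \eqref{Nconv}.

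Almost everywhere $4|\nabla v|^2=4|\nabla|v||^2+|j|^2/\rho$, where the quotient is $0$ if $\rho=0$. Also
$$
\frac{\rho(y)|j(x)|^2}{\rho(x)}+\frac{\rho(x)|j(y)|^2}{\rho(y)}\ge2\,j(x)\cdot j(y).
$$
Since $\omega$ is even, the first integral in $\mathcal M'$ is at least $4\iint\omega(x-y)\rho(y)|\nabla|v|(x)|^2$.

Next, \eqref{Y} gives $\dv Y=N\omega+O(1/\log R)$. For $|x-y|\le R/4$ it also gives
$$
\frac{(Y(x)-Y(y))\cdot(x-y)}{|x-y|^2}=\omega(x)+O\Big(\frac1{\log R}\Big).
$$
For $|x-y|>R/4$ this quotient is bounded, and we use \eqref{tail}. Since $(2-\frac4p)N+\frac{2(N-\gamma)}p=\frac{4(1+\beta)}p$, we find
$$
\mathcal N_0(Y;f)=\frac{4(1+\beta)}p\int\omega\,(I*|f|^p)|f|^p+O\Big(\frac1{\log R}\Big)\quad\text{if }\|f\|_{H^1}\le\|Q\|_{H^1}.
$$

Now apply Lemma \ref{coer} to $v(t,\cdot+y)$ for each $y$. The result is
$$
\mathcal M'(t)\ge c\,\delta\,Z[v(t)]-\frac C{\log R}-Ce_\eps(t).
$$
Take $R=T^{1/3}$, integrate over $[t_0,t_0+T]$, and in the first case let $\eps\to0$.
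\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $u$ be the solution from Lemma \ref{exist}. By Proposition \ref{mor}, the hypothesis of Lemma \ref{crit} holds with $A=\|Q\|_{H^1}$ and $T=e^{C/\delta}$. That lemma gives \eqref{bound} and scattering.
\end{proof}

\section{Proof of Theorem \ref{main2}}\label{S2}

Put $\kappa_0=1/2$ in case (a) and $\kappa_0=p/2$ in case (b). The lower bounds on $p$ say exactly that $\kappa_0>2-p$. Also $p-2\beta>2-p$, because $s<1$. Fix $\kappa$ with $2-p<\kappa<\min\{\kappa_0,p-2\beta\}$. Then fix $\sigma\in(s,1)$ so close to $1$ that
\begin{equation}\label{par}
\kappa<p\sigma-2\beta\qquad\text{and}\qquad\alpha:=\frac\kappa p+\frac{2\sigma}{p'}-1>0 .
\end{equation}
Note that $\kappa>\sigma(2-p)$.

\subsection{Function spaces}
Let $\Pi_\lambda$, $\lambda=1,2,4,\dots$, be radial Littlewood--Paley projections, with $\Pi_1$ covering the low frequencies. Write $u_\lambda=\Pi_\lambda u$ and $\Pi_{\le\lambda}=\sum_{\mu\le\lambda}\Pi_\mu$. Let $\tilde\Pi_\lambda$ be a slightly wider projection with $\tilde\Pi_\lambda\Pi_\lambda=\Pi_\lambda$.

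Let $J=[t_0,t_1)$ be bounded. An \emph{atom} is a function $\sum_k1_{J_k}(t)e^{it\Delta}f_k$, where $(J_k)$ is a finite partition of $J$ into intervals of the same form and $\sum\|f_k\|_2^2\le1$. Let $U^2(J)$ be the corresponding atomic space \cite{HHK}.

By definition, bounded Fourier multipliers act on $U^2$, and the estimates \eqref{str} and the $L^\infty L^2$ bound extend to $U^2$. Also $\|w\|_{U^2(J)}^2\le\sum\|w\|_{U^2(J_k)}^2$ for any finite partition. We use one further fact \cite[Corollary 2.6]{HHK}: if $1\le\theta<2$, $w(t_0)=0$ and $e^{-it\Delta}w(t)$ is continuous in $L^2$, then $\|w\|_{U^2(J)}$ is at most $C_\theta$ times the $\theta$-variation of $e^{-it\Delta}w(t)$.

Define
$$
\|v\|_{X(J)}=\sup_\lambda\lambda^\sigma\|v_\lambda\|_{U^2(J)},\qquad
\Gamma_\lambda(\mathcal F)=\sup_{\phi\text{ atom}}\Big|\int_J\langle\mathcal F,\Pi_\lambda\phi\rangle\,dt\Big| .
$$
Since $\sigma>\max\{s,2\beta/p\}$, the $X$ norm controls the norms of $L^qL^r$, $L^bL^r$ and $L^aL^r$.

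Let $\vartheta\in(0,1)$ be defined by $(1+\alpha)(1-\vartheta)=1+\alpha/2$. A weak solution on $\bar J$ satisfies
\begin{equation}\label{duh}
\big\|\Pi_\lambda\big(u-e^{i(t-t_0)\Delta}u(t_0)\big)\big\|_{U^2(J)}\lesssim\Gamma_\lambda(F(u))^{1-\vartheta}\,\|F(u)\|_{L^{q'}L^{r'}(J)}^\vartheta .
\end{equation}
To see this, consider $t\mapsto\int_{t_0}^te^{-i\tau\Delta}\Pi_\lambda F(u)\,d\tau$. Its $2$-variation is at most $\Gamma_\lambda(F(u))$ by duality. Its $q'$-variation is $O(\|F(u)\|_{L^{q'}L^{r'}})$ by the Strichartz estimate. H\"older's inequality then bounds its $\theta$-variation for $\frac1\theta=\frac{1-\vartheta}2+\frac\vartheta{q'}>\frac12$.

\subsection{A bilinear estimate}
Set
$$
B(v,w)=\Big(\int_J\iint I(x-y)\,|v(t,y)|^p|w(t,x)|^p\,dx\,dy\,dt\Big)^{1/p}.
$$
This quantity is subadditive in each argument. By HLS,
\begin{equation}\label{Bstr}
B(v,w)\lesssim\|v\|_{L^bL^r}\|w\|_{L^qL^r}.
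\end{equation}

\begin{lemma}\label{bil}
Let $\mu,\lambda\ge1$. Suppose that $v$ has frequencies $|\xi|\lesssim\mu$, and that $w$ has frequencies $|\xi|\sim\lambda$ (or $|\xi|\lesssim1$, if $\lambda\lesssim1$). In case (b), suppose that $v$ is radial; $w$ need not be. Then
$$
B(v,w)\lesssim\mu^{2\beta/p}\min\{1,\mu/\lambda\}^{\kappa_0/p}\,\|v\|_{U^2}\|w\|_{U^2}.
$$
\end{lemma}

\begin{proof}
\emph{Reductions.} It suffices to treat atoms. After a projection they have the stated frequencies, and in case (b) we average the atoms of $v$ over rotations. An atom is bounded pointwise by $(\sum_k|e^{it\Delta}f_k|^2)^{1/2}$. Khintchine's inequality in each factor (compare \cite{Ca}) therefore reduces the claim to free waves $v=e^{it\Delta}f_1$ and $w=e^{it\Delta}f_2$ on $\R$, with $\|f_1\|_2=\|f_2\|_2=1$.

If $\lambda\lesssim\mu$, the claim follows from \eqref{Bstr} and \eqref{str}. By scaling, it remains to prove $B(v,w)^p\lesssim\lambda^{-\kappa_0}$ when $\mu=1$ and $\lambda$ is large.

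\smallskip
\emph{Case (a).} Write $x=(x_1,x')$. After splitting $w$ into $N$ pieces and permuting coordinates, we may assume that the first components of the frequencies of $v$ and $w$ differ by at least $c\lambda$. Let
$$
B_\ell=\int_\R\iint_{|x-y|\le\ell}|v(t,y)|^p|w(t,x)|^p\,dx\,dy\,dt .
$$
We claim that
\begin{equation}\label{B1}
B_1\lesssim\lambda^{-1/2}
\end{equation}
for any two normalized free waves with this separation, whatever the size of their frequencies.

Assume \eqref{B1}. Rescaling gives $\ell^{\gamma-N}B_\ell\lesssim\ell^{-2\beta}(\ell\lambda)^{-1/2}$. Since $v$ has bounded frequencies, $|v|^p\lesssim\langle\cdot\rangle^{-2N}*|v|^p$. Applying this to the part of $I$ in the unit ball, we get
$$
I*|v|^p\lesssim\sum_{\ell=1,2,4,\dots}\ell^{\gamma-N}\,1_{\{|x|\le\ell\}}*|v|^p .
$$
Summing over $\ell$ gives $B(v,w)^p\lesssim\lambda^{-1/2}$, as required.

To prove \eqref{B1}, take $\psi$ with $\hat\psi\in C_c^\infty$ and $|\psi|\ge1$ on the unit ball. Put
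$$
U(t,z)=\|\psi(\cdot-z)v(t)\|_2,\qquad W(t,z)=\|\psi(\cdot-z)w(t)\|_2 .
$$
Since $p<2$, H\"older's inequality on unit balls gives $B_1\lesssim\iint U^pW^p\,dz\,dt$. Let $U_2$ and $U_\infty$ be the $L^2$ and $L^\infty$ norms of $U$ in $z'$, and likewise for $W$. They are functions of $(t,z_1)$. Then $\int U^pW^pdz'\le U_2W_2(U_\infty W_\infty)^{p-1}$, and so
\begin{equation}\label{hol}
B_1\lesssim\|U_2W_2\|_{L^2_{t,z_1}}\big(\|U_\infty\|_{L^m_{t,z_1}}\|W_\infty\|_{L^m_{t,z_1}}\big)^{p-1},\qquad m=4(p-1)>2 .
\end{equation}

The function $U_2^2$ is the convolution in $x_1$ of $\int|v|^2dx'$ with a fixed integrable function. By Plancherel's theorem in $x'$, $\int|v|^2dx'$ is an integral over $\xi'$ of squared moduli of one-dimensional free waves. The same holds for $W_2^2$. One-dimensional waves whose frequencies $\xi,\eta$ are $c\lambda$ apart satisfy
$$
\|e^{it\partial_1^2}h_1\cdot e^{it\partial_1^2}h_2\|_{L^2_{t,x_1}}^2\lesssim\lambda^{-1}\|h_1\|_2^2\|h_2\|_2^2,
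$$
because $(\xi,\eta)\mapsto(\xi+\eta,\xi^2+\eta^2)$ is at most two-to-one and has Jacobian $2|\xi-\eta|$. This estimate is unchanged by translating $h_2$. Hence $\|U_2W_2\|_{L^2}\lesssim\lambda^{-1/2}$.

For the other factors in \eqref{hol}, let $\zeta\in C_c^\infty(\R^N)$. The kernel $K(t,x)$ of $e^{it\Delta}|\zeta|^2(D)$ satisfies $|K|\lesssim\langle t\rangle^{-N/2}(1+|x|/\langle t\rangle)^{-2}$. Since $Nm/4=N(p-1)>2$, it belongs to $L^{m/2}_{t,x_1}L^\infty_{x'}$. Young's inequality and the $TT^*$ argument give
$$
\|e^{it\Delta}\zeta(D)f\|_{L^m_{t,x_1}L^\infty_{x'}}\lesssim\|f\|_2 .
$$
By Galilean invariance, the same bound holds uniformly for all translates of $\zeta$. By Plancherel's theorem, $U(t,z)^2=c\int|\hat\psi(\xi-D)v(t,z)|^2d\xi$. Minkowski's inequality now gives
$$
\|U_\infty\|_{L^m}^2\lesssim\int\|\hat\psi(\xi-D)v\|^2_{L^m_{t,z_1}L^\infty_{z'}}\,d\xi\lesssim\int\|\hat\psi(\xi-D)f_1\|_2^2\,d\xi\lesssim1 .
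$$
The same holds for $W_\infty$, and \eqref{B1} follows.

\smallskip
\emph{Case (b).} Let $k=\frac2{2-p}$ and $\frac1{k_1}=\frac1k+\frac\gamma N$. We use H\"older's inequality and the local smoothing estimate $\|\langle x\rangle^{-2/3}w\|_{L^2_{t,x}}\lesssim\lambda^{-1/2}$ (see \cite{KPV}). They give
$$
B(v,w)^p\lesssim\lambda^{-p/2}\,\|\langle x\rangle^{2p/3}\,I*|v|^p\|_{L^k_{t,x}} .
$$
The Stein--Weiss inequality \cite{SW} states that $\||x|^dI*f\|_k\lesssim\||x|^df\|_{k_1}$ for $0\le d<N/k_1'$. Here $N/k_1'=\frac{Np}2-\gamma>2>\frac{2p}3$. So it suffices to bound $\|\langle x\rangle^{2/3}v\|_{L^{pk}L^{m_1}}$, where $m_1=pk_1$.

Let $(pk,m_0)$ be the $L^2$-admissible pair with time exponent $pk>2$. A computation gives $\frac1{m_0}-\frac1{m_1}=\frac{2\beta+p}{Np}>\frac1N$. Since $v$ is radial with bounded frequencies, integration along rays and Bernstein's inequality give
$$
\langle x\rangle^{N-1}|v(x)|^{m_0}\lesssim\|v\|_\infty^{m_0}+\int|v|^{m_0-1}|\nabla v|\lesssim\|v\|_{m_0}^{m_0}.
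$$
Hence $\|\langle x\rangle^{(N-1)(1/m_0-1/m_1)}v\|_{m_1}\lesssim\|v\|_{m_0}$. The exponent of the weight exceeds $\frac{N-1}N\ge\frac23$, so \eqref{str} finishes the proof.
\end{proof}

In the rest of the section, $u$ and $v$ are radial in case (b). Decompose $v=\sum v_\mu$, use $\min\{1,\mu/\lambda\}^{\kappa_0}\le(\mu/\lambda)^\kappa$, and sum over $\mu$ by \eqref{par}. For $w$ as in Lemma \ref{bil} this gives
\begin{equation}\label{smooth}
B(v,w)\lesssim\lambda^{-\kappa/p}\,\|v\|_{X}\|w\|_{U^2}.
\end{equation}

\subsection{The nonlinear estimate}
Let $V_i=I*|v_i|^p$ for two functions $v_1,v_2$. Then, for any $\phi$,
\begin{multline}\label{diff}
\Big|\int_J\langle F(v_2)-F(v_1),\phi\rangle\,dt\Big|\\
\lesssim\big(B(v_1,\phi)+B(v_2,\phi)\big)\Big(\int_J\!\int(V_1+V_2)\,|g(v_2)-g(v_1)|^{p'}\Big)^{1/p'}.
\end{multline}
Indeed, write $F(v_2)-F(v_1)=V_1(g(v_2)-g(v_1))+(V_2-V_1)g(v_2)$. For the first term use H\"older's inequality. By \eqref{g2}, the second contributes at most a constant times
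$$
\int_J\iint I(x-y)\,\big[(|v_1|+|v_2|)(y)\,|\phi(x)|\big]\,\big[|g(v_2)-g(v_1)|(y)\,|v_2(x)|^{p-1}\big].
$$
Estimate the two brackets in $L^p$ and $L^{p'}$ of the measure $I(x-y)\,dx\,dy\,dt$.

\begin{proposition}\label{nonlin}
Uniformly in $J$ and $\lambda$,
$$
\Gamma_\lambda(F(v))\lesssim\lambda^{-1-\alpha}\|v\|_{X(J)}^{2p-1}.
$$
\end{proposition}

\begin{proof}
Assume $\|v\|_X=1$. Write $F=F(v)$, $V=I*|v|^p$, $\tau_hf=f(\cdot+h)$, $\delta_h=\tau_h-1$, and
$$
\mathcal D(h)=\int_J\int V\,|\delta_hg(v)|^{p'}dx\,dt .
$$
Consider the statement
\begin{equation}\label{Dth}
\mathcal D(h)\lesssim|h|^\theta\qquad\text{for all }h\in\R^N .
\end{equation}
It holds for $\theta=0$, by \eqref{g1} and \eqref{Bstr}.

\emph{Step 1: if \eqref{Dth} holds with $\theta\in[0,2\sigma]$, then}
\begin{equation}\label{Gth}
\Gamma_\lambda(F)\lesssim\lambda^{-\kappa/p-\theta/p'} .
\end{equation}
For $\lambda=1$ this follows from \eqref{Fr}. For $\lambda\ge2$, the kernel $K_\lambda$ of $\Pi_\lambda$ has mean zero, so $\Pi_\lambda F=\int K_\lambda(-h)\,\delta_hF\,dh$. Let $\phi$ be an atom, and apply \eqref{diff} to $v$, $\tau_hv$ and $\tilde\Pi_\lambda\phi$. We have
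$$
B(\tau_hv,\tilde\Pi_\lambda\phi)=B(v,\tau_{-h}\tilde\Pi_\lambda\phi),\qquad\int_J\int\tau_hV\,|\delta_hg(v)|^{p'}=\mathcal D(-h).
$$
Hence \eqref{smooth} gives
$$
\Gamma_\lambda(F)\lesssim\lambda^{-\kappa/p}\int|K_\lambda(-h)|\,\big(\mathcal D(h)+\mathcal D(-h)\big)^{1/p'}dh,
$$
and \eqref{Gth} follows.

\emph{Step 2: \eqref{Gth} implies \eqref{Dth} with the exponent}
$$
\theta'=\min\Big\{2\sigma,\ \sigma+\frac\kappa p+\frac\theta{p'}\Big\}.
$$
We may assume $|h|\le1$. By \eqref{g1} and the identity $V\delta_hg(v)=\delta_hF-\delta_hV\,\tau_hg(v)$,
$$
\mathcal D(h)\lesssim\Big|\int_J\langle\delta_hF,\delta_hv\rangle\,dt\Big|+\int_J\int|\delta_hV|\,|\tau_hv|^{p-1}|\delta_hv| .
$$
We have $|\delta_hV|\lesssim I*\big((|v|+|\tau_hv|)^{p-1}|\delta_hv|\big)$. By HLS, the last term is therefore at most
$$
C\|v\|_{L^aL^r}^{2p-2}\|\delta_hv\|_{L^qL^r}^2\lesssim\Big(\sum_\mu\min\{1,\mu|h|\}\,\mu^{-\sigma}\Big)^2\lesssim|h|^{2\sigma}.
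$$
In the first term, move both differences onto $v=\sum_\mu\Pi_\mu\tilde\Pi_\mu v$; the series converges in $L^qL^r$. That term is then at most
$$
\sum_\mu\Gamma_\mu(F)\,\|\delta_{-h}\delta_h\tilde\Pi_\mu v\|_{U^2}\lesssim\sum_\mu\min\{1,\mu|h|\}^2\mu^{-\theta'}\lesssim|h|^{\theta'},
$$
since $0<\theta'<2$.

For $\theta\le2\sigma$ we have $\sigma+\frac\kappa p+\frac\theta{p'}-\theta\ge\frac{\kappa-\sigma(2-p)}p>0$. So finitely many repetitions of the two steps reach $\theta=2\sigma$. Then \eqref{Gth} is the claim.
\end{proof}

Combining Proposition \ref{nonlin} with \eqref{duh} and \eqref{Fr}, we see that a weak solution in $X(J)$ satisfies
\begin{equation}\label{key}
\big\|\Pi_\lambda\big(u-e^{i(t-t_0)\Delta}u(t_0)\big)\big\|_{U^2(J)}\lesssim\lambda^{-1-\alpha/2}\,\|u\|_{L^aL^r(J)}^{(2p-2)\vartheta}\,\|u\|_{X(J)}^{1+(2p-2)(1-\vartheta)} .
\end{equation}

\subsection{Regularity of weak solutions}

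\begin{proposition}\label{reg}
Let $u$ be a weak solution on $\bar J_0$, where $|J_0|\le1$. Then $\|u_\lambda\|_{U^2(J_0)}\lesssim\lambda^{-1}$, with a constant depending on $\|u\|_{L^\infty H^1}$. In particular, $u\in X(J_0)$.
\end{proposition}

\begin{proof}
For $0\le\theta\le2$, let $\mathrm H(\theta)$ be the statement
$$
\|u_\lambda\|_{U^2(J)}\lesssim\lambda^{-1}\qquad\text{for all $\lambda$ and all $J\subset J_0$ with }|J|\le\lambda^{-\theta}.
$$
Since $F(u)\in L^\infty H^{-1}$, we have $\|\Pi_\lambda F(u)\|_{L^1L^2(J)}\lesssim\lambda|J|$. This proves $\mathrm H(2)$. We show that $\mathrm H(\theta)$ implies $\mathrm H(\theta')$, where $\theta'=\max\{\theta-(1-\sigma),0\}$. Finitely many steps then give $\mathrm H(0)$, which is the proposition.

Fix $\lambda$ and $J$ with $|J|\le\lambda^{-\theta'}$. For each $\mu$, divide $J$ into $n_\mu\lesssim1+\mu^\theta\lambda^{-\theta'}$ intervals of length at most $\mu^{-\theta}$. By $\mathrm H(\theta)$, on $J$ we have
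$$
\|u_\mu\|_{U^2}\lesssim\mu^{-1}n_\mu^{1/2},\qquad\|u_\mu\|_{L^qL^r}\lesssim\mu^{-1}n_\mu^{1/q},\qquad\|u_\mu\|_{L^bL^r}\lesssim\mu^{\frac{2\beta}p-1}n_\mu^{1/b}.
$$
Moreover, $n_\mu\lesssim\mu^{1-\sigma}$ for $\mu\le2\lambda$, and $n_\mu\lesssim\lambda^{1-\sigma}(\mu/\lambda)^2$ for $\mu>\lambda$.

Let $v=\Pi_{\le\lambda}u$ and $w=u-v=\sum_{\mu>\lambda}u_\mu$. Then $\|v\|_{X(J)}\lesssim1$. Since $\frac{2\beta}p+\frac2b=\frac2q<1$, summation over $\mu>\lambda$ gives
$$
\|w\|_{L^qL^r}\lesssim\lambda^{-\sigma},\qquad\|w\|_{L^bL^r}\lesssim\lambda^{\frac{2\beta}p-\sigma}\le\lambda^{-\kappa/p}.
$$
By \eqref{smooth},
$$
B(v,w)\lesssim\sum_{\mu>\lambda}\mu^{-\kappa/p}\,\mu^{-1}\lambda^{\frac{1-\sigma}2}\frac\mu\lambda\lesssim\lambda^{-\sigma-\kappa/p}.
$$
Now use $B(u,\cdot)\le B(v,\cdot)+B(w,\cdot)$, together with \eqref{Bstr} and \eqref{smooth}. For any atom $\phi$ we obtain
$$
B(u,w)+B(v,w)\lesssim\lambda^{-\sigma-\kappa/p},\qquad B(u,\Pi_\lambda\phi)+B(v,\Pi_\lambda\phi)\lesssim\lambda^{-\kappa/p}.
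$$
By \eqref{diff} and \eqref{g1},
$$
\Gamma_\lambda\big(F(u)-F(v)\big)\lesssim\lambda^{-\frac\kappa p-(p-1)(\sigma+\frac\kappa p)}=\lambda^{-\kappa-\sigma(p-1)}\le\lambda^{-1-\alpha}.
$$
The last inequality holds because $\kappa+\sigma(p-1)-(1+\alpha)=\frac{\kappa-\sigma(2-p)}{p'}>0$.

Proposition \ref{nonlin} gives the same bound for $\Gamma_\lambda(F(v))$, and hence for $\Gamma_\lambda(F(u))$. Since $\|F(u)\|_{L^{q'}L^{r'}(J)}\lesssim1$, estimate \eqref{duh} proves $\mathrm H(\theta')$.
\end{proof}

\begin{proposition}\label{energy}
In the setting of Proposition \ref{reg}, $u\in C(\bar J_0;H^1)$, $F(u)\in L^2(J_0\times\R^N)$, and $E[u(t)]$ is constant.
\end{proposition}

\begin{proof}
By \eqref{key}, the Littlewood--Paley series of the Duhamel term converges uniformly in $H^1$. This gives the continuity.

Let $m=\frac{2N(2p-1)}{N+2\gamma}$. Then $2<m<Np/\gamma$, and HLS gives $\|F(f)\|_2\lesssim\|f\|_m^{2p-1}$. By dominated convergence, $F$ maps $L^{4p-2}L^m$ continuously into $L^2_{t,x}$. For the pair $(4p-2,m)$, the index in \eqref{str} is $\frac{1+2\beta}{2p-1}\in(0,1)$. So Proposition \ref{reg} shows that $v^\Lambda=\Pi_{\le\Lambda}u$ tends to $u$ in $L^{4p-2}L^m$ as $\Lambda\to\infty$. Hence $F(u)\in L^2_{t,x}$, and
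$$
\mathcal R^\Lambda:=F(v^\Lambda)-\Pi_{\le\Lambda}F(u)\to0\quad\text{in }L^2_{t,x}.
$$

The function $v^\Lambda$ is $C^1$ in time with values in $H^1$, and $\partial_tv^\Lambda=i(\Delta v^\Lambda+\Pi_{\le\Lambda}F(u))$. Therefore, for $t'<t''$ in $\bar J_0$,
$$
\big|E[v^\Lambda(t'')]-E[v^\Lambda(t')]\big|\le\|\mathcal R^\Lambda\|_{L^2_{t,x}}\|\Pi_{\le\Lambda}F(u)\|_{L^2_{t,x}}+\sum_\lambda\Big|\int_{t'}^{t''}\langle\mathcal R^\Lambda,\Pi_\lambda\Delta v^\Lambda\rangle\,dt\Big| .
$$
The first term, and each term of the sum, tends to $0$ as $\Lambda\to\infty$. Apply Proposition \ref{nonlin} to $u$ and $v^\Lambda$, and use Proposition \ref{reg}. The $\lambda$-th term of the sum is then $O(\lambda^{-1-\alpha}\cdot\lambda^2\cdot\lambda^{-1})=O(\lambda^{-\alpha})$, uniformly in $\Lambda$. By dominated convergence, $E[u(t'')]=E[u(t')]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
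Part (i) is contained in Proposition \ref{energy}.

For (ii), let $u$ be a weak solution with data $u_0$. If $u_0=0$, then $u=0$ by conservation of mass. Otherwise we normalize $M[u_0]=M[Q]$ and define $\delta$ as in Section \ref{S1}. By (i) and Lemma \ref{trap}, $\Theta[u(t)]\le1-c_0\delta$ on the interval of existence. So $\|u(t)\|_{H^1}\le A:=\|Q\|_{H^1}$.

At a finite endpoint of that interval, $u(t)$ converges strongly in $L^2\cap L^r$ and weakly in $H^1$, and the limit satisfies \eqref{thr}. Theorem \ref{main1} continues $u$ from there for all time.

Now let $u$ be global. By Proposition \ref{energy}, the second alternative of Proposition \ref{mor} applies. Lemma \ref{crit} then gives \eqref{bound} and scattering in $L^2$.

Let $J$ be a bounded interval with $\|u\|_{L^aL^r(J)}\le\eta$. By Proposition \ref{reg}, $\|u\|_{X(J)}$ is finite. By \eqref{key}, every subinterval $J'\subset J$ satisfies
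\begin{equation}\label{boot}
\|u\|_{X(J')}\le C_1A+C_2\|u\|_{L^aL^r(J')}^{(2p-2)\vartheta}\|u\|_{X(J')}^{1+(2p-2)(1-\vartheta)},
\end{equation}
with $C_1,C_2$ independent of $J$. Since $\|u\|_{X(J')}\le\|u\|_{X(J)}<\infty$, it follows that $\|u\|_{X(J')}\le2C_1A$ whenever $J'$ is short enough.

Partition $J$ into such short intervals and join them one at a time. At each step, subadditivity bounds the $X$ norm on the union by $4C_1A$. If $\eta=\eta(A)$ is small, \eqref{boot} improves this to $2C_1A$. Thus $\|u\|_{X(J)}\le2C_1A$, whatever the length of $J$.

By \eqref{bound}, $\R$ is a finite union of intervals on which the $L^aL^r$ norm is at most $\eta$. Applying \eqref{key} on their bounded subintervals gives
$$
\sup_{t\in\R}\big\|\Pi_\lambda\big(e^{-it\Delta}u(t)-u_0\big)\big\|_2\lesssim_\delta\lambda^{-1-\alpha/2}.
$$
So $e^{-it\Delta}u(t)-u_0$ is bounded in $H^{1+\alpha_0}$, with $\alpha_0=\alpha/4$. It converges in $L^2$ as $t\to\pm\infty$, and therefore it converges in $H^1$.
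\end{proof}

\end{document}
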